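\documentclass[a4paper,12pt]{scrartcl}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setlist[enumerate]{label=(\alph*),itemsep=2pt,topsep=5pt}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{{\mathbf F}}
\newcommand{\R}{{\mathbf R}}
\newcommand{\one}{{\mathbf 1}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Fix}{Fix}

\begin{document}

\title{A short proof of the tropical Lefschetz-Hopf trace formula for matroidal automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
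We give a short proof of Rau's trace formula for matroidal automorphisms.
We cut out the diagonal by functions whose restrictions to the graph involve
only the fixed flats. The intersection number then splits into one term for
each framing group, and these terms and the signed traces both satisfy
the recursion of the M\"obius function.
\end{abstract}

\section{Introduction}

In \cite{RauPH}, Rau conjectured a tropical analogue of the Lefschetz-Hopf
trace formula, and in \cite{RauLH} he established the following version of it
for matroid fans. The purpose of this paper is to give a simpler proof.

\begin{theorem}[\cite{RauLH}] \label{thm:main}
Let $\psi$ be an automorphism of a loopless matroid $M$ of rank $n+1$, and let
$\Psi$ be the induced automorphism of the projective matroid fan $\Sigma_M$. Then
\[
  \deg(\Gamma_\Psi \cdot \Delta) = (-1)^n \beta(\Fix(L(M)))
  = \sum_{p=0}^n (-1)^p \Tr(\Psi_*, \F_p(\Sigma_M)).
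\]
\end{theorem}

The three expressions have the following meaning. On the left, the graph
$\Gamma_\Psi$ and the diagonal $\Delta$ are multiplied in
$\Sigma_M \times \Sigma_M$ using the intersection product of \cite{Sha,FR}.
On the right, $\F_p(\Sigma_M)$ is the $p$-th framing group \cite{MZ,IKMZ}.
In the middle, $\Fix(L(M))$ is the lattice of flats $F$ with $\psi(F) = F$.
If $\mu^\psi$ is its M\"obius function and $\rk$ is the rank function of $M$, then
\[
  \beta(\Fix(L(M))) = (-1)^{n+1} \sum_{F \in \Fix(L(M))} \mu^\psi(\emptyset,F) \rk(F).
\]

Our starting point is the description of the diagonal as an iterated divisor
from \cite{FR}. Each function in this description matters only on the cycle cut
out by its predecessors, and we use this freedom to replace it by a better one
(Proposition~\ref{prop:diagonal}). On the graph of $\Psi$, all flats which are
not fixed drop out of the new functions. Expanding their product gives
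$\deg(\Gamma_\Psi \cdot \Delta) = d_0 + \dots + d_n$, where $d_p$ is an
intersection number on the $p$-dimensional truncation of $\Sigma_M$.
We then show that the theorem holds term by term:
\begin{equation} \label{eq:termwise}
  d_p = \sum_{\substack{F \in \Fix(L(M)) \\ \rk F \leq p}} \mu^\psi(\emptyset,F)
  = (-1)^p \Tr(\Psi_*, \F_p(\Sigma_M)).
\end{equation}
Both equalities come from the same recursion, which passes from $M$ to its
restrictions to the fixed flats of rank $p$.

\begin{remark}
The proof in \cite{RauLH} also begins with the construction of \cite{FR}, applied
to a parallel connection along an element $0$ that $\psi$ may move. The resulting
functions need not be linear on the cones of $\Sigma_M$, and most of the work goes
into an inductive case analysis of the cones and weights of the intermediate
products. The trace side is treated with a resolution of the framing groups
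obtained from tropical Poincar\'e duality. We need neither the case analysis nor
the resolution, and we use no result of \cite{RauLH} or \cite{RauPH}. Apart from
elementary matroid theory, our only inputs are the foundational facts listed in
Section~\ref{sec:products}.
\end{remark}

\begin{remark}
Several ingredients have earlier sources. The second equality in
\eqref{eq:termwise} is proved in \cite[Section 5]{RauLH}. Our proof of it
transfers an argument of Orlik and Solomon \cite{OS}, based on the Brieskorn
decomposition, to the framing groups. These are related to the Orlik-Solomon
algebra by \cite{Zha}, though we do not use this fact.
For $\psi = \mathrm{id}$, Theorem~\ref{thm:main} is the local Poincar\'e-Hopf theorem of
\cite{RauPH}, whose realizable case is explained geometrically in
\cite[Appendix II]{BEST}. In this case the $d_p$ are the coefficients of the
reduced characteristic polynomial, which Huh and Katz \cite{HK} expressed as
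intersection numbers, and the functions $h_j$ defined below represent the Chern roots
occurring in \cite[Appendix III]{BEST} and \cite[Section 3]{Che}.
What we add is the modified description of the diagonal and the computation of
the intersection-theoretic side that it permits.
\end{remark}

\section{Preliminaries}

\subsection{Notational summary}

Throughout, $M$ is a loopless matroid of rank $n+1 \geq 1$ on a finite set $E$.
The symbol $\subset$ allows equality. We follow the max-convention.

\bigskip
\noindent
\begin{tabular}{lp{0.8\linewidth}}
  $\one$ & the vector $(1,\dots,1) \in \R^E$ \\
  $v_S$ & the vector in $\R^E$ with entries $-1$ on $S$ and $0$ elsewhere \\
  $\Sigma'_M$ & the affine matroid fan, with one cone
    $\R_{\geq 0} v_{F_1} + \dots + \R_{\geq 0} v_{F_l} + \R\one$ for each chain of flats
    $\emptyset \subsetneq F_1 \subsetneq \dots \subsetneq F_l \subsetneq E$, and all weights $1$ \\
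  $\Sigma_M$ & the projective matroid fan $\Sigma'_M/\R\one$, of dimension $n$ \\
  $M|F$ & the restriction of $M$ to a flat $F$ \\
  $\F_p(\Sigma)$ & the real span of all wedges of $p$ vectors from a common cone of a fan $\Sigma$
\end{tabular}
\bigskip

The \emph{sublevel sets} of $x \in \R^E$ are the sets $\{e : x_e \leq t\}$,
$t \in \R$. A point lies in $\Sigma'_M$ if and only if all its sublevel sets are
flats. For $\emptyset \subsetneq S \subsetneq E$ we put
\[
  m(x) = \max_{e \in E} x_e, \qquad
  \chi_S(x) = \max\Big\{0,\; \min_{e \notin S} x_e - \max_{e \in S} x_e\Big\}.
\]
Thus $\chi_S(x)$ is the length of the interval of levels $t$ at which the sublevel
set of $x$ equals $S$. In particular, $\chi_S$ is invariant under translation by
$\R\one$, and it vanishes on $\Sigma'_M$ unless $S$ is a flat. The functions $m$ and
$\chi_S$ are linear on the cones of $\Sigma'_M$. By evaluating on the cone generators, we
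see that every function $f$ which is linear on these cones satisfies
\begin{equation} \label{eq:expansion}
  f = -f(v_E)\, m + \sum_{\substack{F \text{ flat} \\ F \neq \emptyset, E}} f(v_F)\, \chi_F
  \qquad \text{on } \Sigma'_M.
\end{equation}
We use the same notation for other ground sets. Subsets of $E \sqcup E$ are written
as pairs $(F,G)$, so that $\Sigma'_M \times \Sigma'_M = \Sigma'_{M \oplus M}$ is a fan in
$\R^{E \sqcup E}$.

\subsection{Intersection products} \label{sec:products}

Let $f$ be a rational function, that is, a continuous piecewise integer affine
function, on a tropical cycle $C$. Its divisor $f \cdot C$ is defined in \cite{AR}.
If $C$ is a weighted fan and $f$ is linear on its cones, then $f \cdot C$ gives a
cone $\tau$ of codimension one the weight
\begin{equation} \label{eq:divisor}
  \sum_{\sigma \supsetneq \tau} \omega(\sigma) f(v_{\sigma/\tau})
  - f_\tau\Big(\sum_{\sigma \supsetneq \tau} \omega(\sigma) v_{\sigma/\tau}\Big).
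\end{equation}
Here $v_{\sigma/\tau} \in \sigma$ is a primitive generator of $\sigma$ modulo $\tau$,
and $f_\tau$ is the linear extension of $f|_\tau$. The construction is local, additive
in $f$, and depends only on $f|_C$. It is compatible with isomorphisms and with taking
the cartesian product with another cycle, and $f \cdot g \cdot C = g \cdot f \cdot C$.

We also need the following facts from \cite{FR}. In (a) and (b), $N$ is any loopless matroid.
\begin{enumerate}
  \item \label{it:quotient}
    \cite[Proposition 3.10]{FR} Let $Q$ be a loopless matroid with
    $\Sigma'_Q \subset \Sigma'_N$ and $\rk Q = \rk N - 1$. Let $\varphi$ be linear on the
    cones of $\Sigma'_N$ with $\varphi(v_S) = \rk_Q(S) - \rk_N(S)$ for all flats $S$ of $N$.
    Then $\varphi \cdot \Sigma'_N = \Sigma'_Q$.
  \item \label{it:product}
    \cite[Theorem 4.5]{FR} The intersection product of subcycles of $\Sigma'_N$ is
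    commutative and bilinear with unit $\Sigma'_N$, and a product of fans is a fan.
    For a rational function $f$ we have $(f \cdot C) \cdot D = f \cdot (C \cdot D)$.
    In particular, $C = f_1 \cdots f_k \cdot \Sigma'_N$ implies
    $C \cdot D = f_1 \cdots f_k \cdot D$.
  \item \label{it:lift}
    \cite[Section 5]{FR} The product descends to quotients by lineality spaces.
    For the quotient map $q \colon \Sigma'_M \times \Sigma'_M \to \Sigma_M \times \Sigma_M$,
    this means that $q^{-1}(C \cdot D) = q^{-1}(C) \cdot q^{-1}(D)$.
  \item \label{it:chain}
    \cite[Corollaries 3.6 and 4.2]{FR} For $j = 0, \dots, n+1$, the function
    \[
      \rk_{N_j}(F,G) = \min\{\rk(F \cup G) + j,\; \rk F + \rk G\}
    \]
    defines a loopless matroid $N_j$ of rank $n+1+j$ on $E \sqcup E$. We have
    \[
      \Delta' = \Sigma'_{N_0} \subset \Sigma'_{N_1} \subset \dots \subset
      \Sigma'_{N_{n+1}} = \Sigma'_M \times \Sigma'_M,
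    \]
    where $\Delta'$ is the diagonal of $\Sigma'_M$.
\end{enumerate}

\subsection{Truncations}

For $0 \leq p \leq n$, let $T_p$ be the affine fan of the matroid with rank function
$\min\{\rk, p+1\}$. The flats of this matroid are $E$ and the flats of $M$ of rank at most $p$.
So $T_p$ has dimension $p+1$, with $T_n = \Sigma'_M$ and $T_0 = \R\one$.
For consecutive truncations, the function $\varphi$ in \ref{it:quotient} is $-1$ on $v_E$
and zero on the vectors of all other flats. Hence $\varphi = m$, and we obtain the well-known formulas
(compare \cite[Lemma 5.1]{HK})
\begin{equation} \label{eq:truncation}
  m \cdot T_p = T_{p-1} \quad (1 \leq p \leq n), \qquad m \cdot T_0 = 0.
\end{equation}
The last one holds because $m$ is linear on $T_0$.

\section{Matroidal automorphisms and their beta invariant}

Let $\psi$ be an automorphism of $M$. We write $\Psi'$ for the permutation of the coordinates
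of $\R^E$ with $\Psi'(v_S) = v_{\psi(S)}$. It preserves $\Sigma'_M$, fixes $\one$, and
induces the map $\Psi$ on $\Sigma_M$. We abbreviate
\[
  K = \Fix(L(M)), \qquad K_p = \{F \in K : \rk F = p\}.
\]
For a non-empty $F \in K$, we always equip $M|F$ with the automorphism $\psi|_F$, and we omit
automorphisms from the notation. The fixed flats of $M|F$ form the interval $[\emptyset, F]$ of $K$,
with the same ranks and the same M\"obius function.

The following lemma will be applied to both sides of the trace formula.

\begin{lemma} \label{lem:recursion}
Suppose that numbers $c_0(M), \dots, c_n(M)$ are assigned to every loopless matroid $M$ of rank
$n+1$ with an automorphism, for all $n \geq 0$, in such a way that
\begin{equation} \label{eq:recursion}
  c_0(M) = 1, \qquad
  c_p(M) = c_{p-1}(M) - \sum_{F \in K_p} c_{p-1}(M|F) \quad (1 \leq p \leq n).
\end{equation}
Then
\[
  c_p(M) = \sum_{\substack{F \in K \\ \rk F \leq p}} \mu^\psi(\emptyset,F)
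  \qquad \text{and} \qquad
  \sum_{p=0}^n c_p(M) = (-1)^n \beta(\Fix(L(M))).
\]
\end{lemma}

\begin{proof}
The first formula is clear for $p = 0$. If it holds for $p-1$, then for $F \in K_p$ it gives
\[
  c_{p-1}(M|F) = \sum_{G \in K,\; G \subsetneq F} \mu^\psi(\emptyset,G) = -\mu^\psi(\emptyset,F),
\]
so it holds for $p$ by \eqref{eq:recursion}. Summing over $p$ and using
$\sum_{F \in K} \mu^\psi(\emptyset,F) = 0$, we get
\[
  \sum_{p=0}^n c_p(M) = \sum_{F \in K} \mu^\psi(\emptyset,F)\,(n+1-\rk F)
  = -\sum_{F \in K} \mu^\psi(\emptyset,F) \rk F. \qedhere
\]
\end{proof}

\section{The intersection-theoretic side}

This section establishes the first equality of Theorem~\ref{thm:main},
\begin{equation} \label{eq:first}
  \deg(\Gamma_\Psi \cdot \Delta) = (-1)^n \beta(\Fix(L(M))).
\end{equation}

\subsection{Cutting out the diagonal}

For $x \in \R^E$, let $\bar x = x - m(x)\one$ be its translate with largest coordinate zero.
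For $j = 1, \dots, n+1$, we define a rational function on $\Sigma'_M \times \Sigma'_M$ by
\[
  g_j(x,y) = m(x,y) - \sum_{\substack{F \neq E \text{ flat} \\ \rk F \geq j}}
  \chi_{(F,F)}(\bar x, \bar y),
\]
where $m(x,y) = \max\{m(x), m(y)\}$. The point of this definition is that only pairs of equal flats
occur, and that $x$ and $y$ are normalised separately.

\begin{proposition} \label{prop:diagonal}
We have $\Delta' = g_1 \cdots g_{n+1} \cdot (\Sigma'_M \times \Sigma'_M)$.
\end{proposition}

\begin{proof}
Put $\delta(F,G) = \rk F + \rk G - \rk(F \cup G)$. By \ref{it:quotient} and \ref{it:chain}, we have
$\varphi_j \cdot \Sigma'_{N_j} = \Sigma'_{N_{j-1}}$, where $\varphi_j(v_{(F,G)})$ is $-1$ if
$\delta(F,G) \geq j$ and zero otherwise. It therefore suffices to show that $g_j = \varphi_j$ on
$\Sigma'_{N_j}$. We first observe:
\begin{equation} \label{eq:flats}
  \text{if $(F,G)$ is a flat of $N_j$ and $\delta(F,G) \geq j$, then $F = G$.}
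\end{equation}
Indeed, such a flat has rank $\rk(F \cup G) + j$ in $N_j$. Adding an element of $F \setminus G$ to $G$,
or an element of $G \setminus F$ to $F$, would not increase this rank.

Since $\delta(F,F) = \rk F$, it follows from \eqref{eq:expansion} and \eqref{eq:flats} that
\[
  \varphi_j(x,y) = m(x,y) - \sum_{\substack{F \neq E \text{ flat} \\ \rk F \geq j}} \chi_{(F,F)}(x,y)
  \qquad \text{for } (x,y) \in \Sigma'_{N_j}.
\]
If $m(x) = m(y)$, this equals $g_j(x,y)$ by the translation invariance of $\chi_{(F,F)}$.
Otherwise we may assume $m(x) < m(y)$, by symmetry. Let $G = \{e : y_e < m(y)\}$, the largest sublevel set
of $y$ other than $E$. Then $(E,G)$ is a sublevel set of $(x,y)$, and hence a flat of $N_j$.
By \eqref{eq:flats}, we have $\rk G = \delta(E,G) < j$. So no flat $F \neq E$ of rank at least $j$ is a sublevel
set of $y$, or equivalently of $\bar y$. The sums in $\varphi_j(x,y)$ and in $g_j(x,y)$ therefore both vanish.
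\end{proof}

\subsection{Restricting to the graph}

For $j = 1, \dots, n+1$, consider the function
\[
  h_j = m - \sum_{\substack{F \in K \setminus \{E\} \\ \rk F \geq j}} \chi_F
\]
on $\Sigma'_M$. We have $h_{p+1} = m$ on $T_p$, so \eqref{eq:truncation} yields
\begin{equation} \label{eq:tail}
  h_{p+2} \cdots h_{n+1} \cdot \Sigma'_M = T_p \quad (0 \leq p \leq n), \qquad
  h_1 \cdots h_{n+1} \cdot \Sigma'_M = 0.
\end{equation}
The $h_j$ are linear on the cones of $\Sigma'_M$. Thus $h_1 \cdots h_p \cdot T_p$ is supported on the only
one-dimensional cone of $\Sigma'_M$, the line $\R\one$.

\begin{definition}
For $0 \leq p \leq n$, the integer $d_p(M)$ is given by
\[
  h_1 \cdots h_p \cdot T_p = d_p(M) \cdot \R\one.
\]
\end{definition}

\begin{lemma} \label{lem:split}
We have $\deg(\Gamma_\Psi \cdot \Delta) = \sum_{p=0}^n d_p(M)$.
\end{lemma}

\begin{proof}
Let $\widetilde\Gamma = q^{-1}(\Gamma_\Psi)$ and $\widetilde\Delta = q^{-1}(\Delta)$. We compute the product
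$\Delta' \cdot \widetilde\Gamma$ in $\Sigma'_M \times \Sigma'_M$ in two ways.

Choose any $e \in E$ and put $\lambda(x,y) = \max\{0, y_e - x_e\}$. The cycle $\widetilde\Delta$ consists of the
points $(x, x + s\one)$, where $\lambda$ takes the value $\max\{0,s\}$. Hence $\lambda \cdot \widetilde\Delta = \Delta'$.
As $\Gamma_\Psi \cdot \Delta$ is a multiple of the origin, \ref{it:product} and \ref{it:lift} give
\begin{equation} \label{eq:lift}
  \Delta' \cdot \widetilde\Gamma = \lambda \cdot q^{-1}(\Gamma_\Psi \cdot \Delta)
  = \deg(\Gamma_\Psi \cdot \Delta) \cdot \R(\one,\one).
\end{equation}

On the other hand, $\Delta' \cdot \widetilde\Gamma = g_1 \cdots g_{n+1} \cdot \widetilde\Gamma$ by
Proposition~\ref{prop:diagonal} and \ref{it:product}. We evaluate this by means of the isomorphism
\[
  \gamma \colon \Sigma'_M \times \R \to \widetilde\Gamma, \qquad (x,s) \mapsto (x, \Psi' x + s\one).
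\]
For $(x,y) = \gamma(x,s)$ we have $m(x,y) = m(x) + \max\{0,s\}$ and $\bar y = \Psi' \bar x$.
At a level where $\bar x$ has sublevel set $S$, the point $(\bar x, \bar y)$ has sublevel set $(S, \psi(S))$.
So $\chi_{(F,F)}(\bar x, \bar y)$ equals $\chi_F(x)$ if $F \in K$, and is zero if $F \notin K$. This shows
\[
  (g_j \circ \gamma)(x,s) = h_j(x) + \varepsilon(s), \qquad \text{where } \varepsilon(s) = \max\{0,s\}.
\]
Now expand $\prod_{j=1}^{n+1} (h_j + \varepsilon) \cdot (\Sigma'_M \times \R)$. For every cycle $C$ we have
$\varepsilon \cdot (C \times \R) = C \times \{0\}$ and $\varepsilon \cdot (C \times \{0\}) = 0$.
Thus the terms containing $\varepsilon$ more than once vanish. The term without $\varepsilon$ vanishes by
\eqref{eq:tail}. The term which takes $\varepsilon$ from the factor $j = p+1$ only is, again by \eqref{eq:tail},
\[
  (h_1 \cdots h_p \cdot T_p) \times \{0\} = d_p(M) \cdot (\R\one \times \{0\}).
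\]
Applying $\gamma$ gives $\Delta' \cdot \widetilde\Gamma = \sum_{p=0}^n d_p(M) \cdot \R(\one,\one)$.
Comparison with \eqref{eq:lift} proves the claim.
\end{proof}

\subsection{The recursion}

\begin{lemma} \label{lem:drecursion}
The numbers $d_p(M)$ satisfy \eqref{eq:recursion}.
\end{lemma}

Once this is known, Lemmas~\ref{lem:split} and \ref{lem:recursion} give \eqref{eq:first}, as well as the first
equality in \eqref{eq:termwise}. The proof uses the standard fact that a matroid fan is a product near each of
its rays.

\begin{proof}
Clearly $d_0(M) = 1$. For $1 \leq p \leq n$, consider the two-dimensional cycle
\[
  C = h_1 \cdots h_{p-1} \cdot T_p,
\]
and let $w_F$ be its weight on the cone $\R_{\geq 0} v_F + \R\one$. On $T_p$ we have
$h_p = m - \sum_{F \in K_p} \chi_F$. Moreover, $m \cdot C = d_{p-1}(M) \cdot \R\one$ by \eqref{eq:truncation}, and
$\chi_F \cdot C = w_F \cdot \R\one$ by \eqref{eq:divisor}. Therefore
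\[
  d_p(M) = d_{p-1}(M) - \sum_{F \in K_p} w_F,
\]
and it remains to show that $w_F = d_{p-1}(M|F)$ for $F \in K_p$.

We work in the open neighbourhood $U = \{\chi_F > 0\}$ of $v_F$, whose points have $F$ as a sublevel set.
Let $\pi \colon \R^E \to \R^F$ be the projection. In the truncation defining $T_p$, the only flat strictly
containing $F$ is $E$. So $x \in U$ lies in $T_p$ if and only if $\pi(x) \in \Sigma'_{M|F}$ and $x$ is constant on
$E \setminus F$. In other words, $T_p$ agrees in $U$ with $\Sigma'_{M|F} \times \R v_{E \setminus F}$.
On $T_p \cap U$ we have
\[
  m - \chi_F = m \circ \pi, \qquad
  \chi_G = \chi_G \circ \pi \;\text{ for } G \subsetneq F, \qquad
  \chi_G = 0 \;\text{ for } G \not\subset F.
\]
Since $F$ is fixed and has rank $p$, it follows that $h_j = h_j^F \circ \pi$ on $T_p \cap U$ for $j \leq p$, where
the $h^F_j$ are the corresponding functions for $M|F$. By locality, $C$ agrees in $U$ with
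\[
  (h^F_1 \cdots h^F_{p-1} \cdot \Sigma'_{M|F}) \times \R v_{E \setminus F}
  = d_{p-1}(M|F) \cdot (\R v_F + \R\one).
\]
Here we used that $M|F$ has rank $p$, so its fan $T_{p-1}$ is all of $\Sigma'_{M|F}$. Hence $w_F = d_{p-1}(M|F)$.
\end{proof}

\section{The trace side}

It remains to prove the second equality of Theorem~\ref{thm:main},
\begin{equation} \label{eq:second}
  \sum_{p=0}^n t_p(M) = (-1)^n \beta(\Fix(L(M))),
  \qquad \text{where } t_p(M) = (-1)^p \Tr(\Psi_*, \F_p(\Sigma_M)).
\end{equation}

\subsection{A decomposition of the framing groups}

The next lemma is the analogue of the Brieskorn decomposition. The exchange argument in the first half of its
proof also appears in \cite[Section 5.1]{RauLH}. We regard $\R^F$ as a coordinate subspace of $\R^E$.

\begin{lemma} \label{lem:decomposition}
For $p \geq 1$ we have
\[
  \F_p(\Sigma'_M) = \bigoplus_{\substack{F \text{ flat} \\ \rk F = p}} \F_p(\Sigma'_{M|F}).
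\]
\end{lemma}

\begin{proof}
The left-hand side is spanned by the wedges $v_{F_1} \wedge \dots \wedge v_{F_p}$ of chains of flats
$\emptyset = F_0 \subsetneq F_1 \subsetneq \dots \subsetneq F_p \subset E$. The summand for $F$ is spanned by
those with $F_p = F$. Suppose that $\rk F_p > p$. Then $\rk F_i \geq \rk F_{i-1} + 2$ for some $i$.
As $G$ runs through the flats which cover $F_{i-1}$ and lie in $F_i$, the sets $G \setminus F_{i-1}$ partition
$F_i \setminus F_{i-1}$, and so
\[
  v_{F_i} - v_{F_{i-1}} = \sum_G (v_G - v_{F_{i-1}}).
\]
Our wedge is thus the sum of the wedges obtained by replacing $F_i$ with $G$. This lowers the sum of the ranks
in the chain. By induction, the chains with $\rk F_p = p$ suffice to span $\F_p(\Sigma'_M)$.

For such a chain, $v_{F_1} \wedge \dots \wedge v_{F_p}$ is the sum of all
$v_{\{e_1\}} \wedge \dots \wedge v_{\{e_p\}}$ with $e_i \in F_i \setminus F_{i-1}$. Each of these sets
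$\{e_1, \dots, e_p\}$ is independent and therefore has closure $F_p$. Different flats of rank $p$ consequently
involve disjoint sets of standard basis vectors of $\bigwedge^p \R^E$, so the sum is direct.
\end{proof}

\subsection{Computing the trace side}

\begin{lemma} \label{lem:trecursion}
The numbers $t_p(M)$ satisfy \eqref{eq:recursion}.
\end{lemma}

\begin{proof}
We have $t_0(M) = 1$ since $\F_0(\Sigma_M) = \R$. Identify $\R^E/\R\one$ with the $\Psi'$-invariant hyperplane
$\sum_e x_e = 0$. Every cone of $\Sigma'_M$ is then the direct sum of a cone of $\Sigma_M$ and $\R\one$.
For all $p \geq 1$, this gives a $\Psi'$-invariant decomposition
$\F_p(\Sigma'_M) = \F_p(\Sigma_M) \oplus (\one \wedge \F_{p-1}(\Sigma_M))$, and hence
\begin{equation} \label{eq:affinetrace}
  (-1)^p \Tr(\Psi'_*, \F_p(\Sigma'_M)) = t_p(M) - t_{p-1}(M).
\end{equation}
The map $\Psi'_*$ permutes the summands in Lemma~\ref{lem:decomposition} in the same way as $\psi$ permutes the
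flats. So only the summands with $F \in K_p$ contribute to the trace. For such $F$ we have $t_p(M|F) = 0$, because
$\Sigma_{M|F}$ has dimension $p-1$. By \eqref{eq:affinetrace} applied to $M|F$, the contribution of $F$ to the
left-hand side of \eqref{eq:affinetrace} is therefore $-t_{p-1}(M|F)$. We conclude that
\[
  t_p(M) - t_{p-1}(M) = -\sum_{F \in K_p} t_{p-1}(M|F). \qedhere
\]
\end{proof}

Lemma~\ref{lem:recursion} now gives \eqref{eq:second} and the second equality in \eqref{eq:termwise}.
Together with \eqref{eq:first}, this completes the proof of Theorem~\ref{thm:main}.

\end{document}
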